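\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\wiener}{\mathtt{A}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\set}{\lbrace}{\rbrace}

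\begin{document}

\title[An elementary proof of asymptotic independence]{An elementary proof of the asymptotic independence of solution-free constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soe and Souza determined the asymptotic maximum density, and the logarithm of the number, of subsets of $\FF_q$ that avoid several diagonal equations of distinct degrees, possibly together with $xy=z$.
We give a short self-contained proof of their theorem in full generality.
It rests on Parseval's identity, the pigeonhole principle and Newton's identities, and makes no appeal to wrappers, to the arithmetic removal lemma or to the Weil bound.
The lower bounds come with no error term.
\end{abstract}

\maketitle

\section{Introduction}

Half of the non-zero residues modulo a large prime $p$ are squares, and by the P\'olya--Vinogradov inequality, so are about half of those between $p/3$ and $2p/3$.
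The non-squares in this interval thus form a set of density $1/6+o(1)$ with no solution to either $x+y=z$ or $xy=z$.
Soe and Souza~\cite{SS} proved that this is asymptotically optimal, as one case of a general principle: the densities permitted by different solution-free constraints multiply.
The purpose of this note is to give a simple proof of their principle.

\subsection{Linear constraints}

Following~\cite{SS}, let $\Lin_s$ be the set of forms $L(x)=a_1x_1+\dots+a_sx_s$ with non-zero integer coefficients, and let $\Lin_{\geq 3}\coloneqq\bigcup_{s\geq3}\Lin_s$.
Such a form is \emph{non-degenerate} in a finite commutative group $G$ if every $a_i$ is coprime to $\abs{G}$.
In that case $x\mapsto a_ix$ is an automorphism of $G$, whose inverse we write as $x\mapsto x/a_i$.
A set $A\subseteq G$ is \emph{$L$-free} if $L(x_1,\dots,x_s)\neq0$ for all $x_1,\dots,x_s\in A$, and
\[
  d_L(G)\coloneqq\max\set[\big]{\abs{A}/\abs{G} : A\subseteq G\text{ is $L$-free}}.
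\]
The choice $L=x_1+x_2-x_3$ gives the \emph{sum-free} sets when $G=\FF_q$ and the \emph{product-free} sets when $G=\FF_q^\times$.
In the latter case we denote the maximum density by $d_\Pi(\FF_q^\times)$.

Green and Ruzsa~\cite{GR} computed the maximum density of a sum-free set in every $G$, and Candela and Sisask~\cite{CS} proved that $d_L(\FF_p)$ converges as $p\to\infty$ for $L\in\Lin_{\geq3}$.
Both results are used in~\cite{SS}.
Here we need no information about $d_L(G)$ or about the sets that attain it.

\subsection{Self-inverse sets}

For $A\subseteq\FF_q^\times$ and an integer $r$, put $A^r\coloneqq\set{x^r : x\in A}$, and call $A$ \emph{self-inverse} if $A=A^{-1}$.
Bienvenu, Hennecart, and Shkredov~\cite{BHS} bounded the density of a self-inverse sum-free subset of $\FF_p$ by $0.3051+o(1)$.
Benjamin~\cite{Ben} brought the constant below $1/4$, and Semchankau~\cite{Sem} obtained the sharp value $1/9$.
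The general result is as follows.

\begin{theorem}[Soe and Souza {\cite[Theorems 1.1 and 1.4]{SS}}]
\label{thm:inverse}
Fix $L\in\Lin_{\geq3}$ and let $q\to\infty$ through prime powers for which $L$ is non-degenerate in $\FF_q$.
The family $\cF_L^\times$ of self-inverse $L$-free subsets of $\FF_q^\times$ satisfies
\[
  \max_{A\in\cF_L^\times}\abs{A}=\big(d_L(\FF_q)^2+o(1)\big)q
  \qquad\text{and}\qquad
  \log_2\abs{\cF_L^\times}=\big(d_L(\FF_q)^2/2+o(1)\big)q.
\]
\end{theorem}

\subsection{Diagonal and multiplicative constraints}

The set $A^r$ is $L$-free precisely when $A$ avoids the equation $a_1x_1^r+\dots+a_sx_s^r=0$.
Such a set never contains $0$, so we work inside $\FF_q^\times$.
The main theorem imposes several of these constraints at once.

\begin{theorem}[Soe and Souza {\cite[Theorems 1.5 and 1.7]{SS}}]
\label{thm:main}
Fix $t\geq1$, forms $L_1,\dots,L_t\in\Lin_{\geq3}$ and distinct non-zero integers $r_1,\dots,r_t$.
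Let $q\to\infty$ through prime powers for which every $L_i$ is non-degenerate in $\FF_q$ and every $r_i$ is non-zero in $\FF_q$.
Define $\cF$ and $D$ in either of the following ways:
\begin{enumerate}[label=(\alph*)]
\item $\cF$ consists of all $A\subseteq\FF_q^\times$ such that $A^{r_i}$ is $L_i$-free for every $i$, and $D=\prod_{i}d_{L_i}(\FF_q)$;
\item $\cF$ consists of the sets in \textup{(a)} that are product-free, and $D=d_\Pi(\FF_q^\times)\prod_{i}d_{L_i}(\FF_q)$.
\end{enumerate}
Then
\[
  \max_{A\in\cF}\abs{A}=(D+o(1))q
  \qquad\text{and}\qquad
  \log_2\abs{\cF}=(D+o(1))q.
\]
\end{theorem}

Theorems 1.2, 1.3 and 1.6 of~\cite{SS} are special cases.

For the upper bound we keep the plan of Semchankau~\cite{Sem}, which is also followed in~\cite{CLM,SeSh,Shao,SS}: cover each solution-free set by something of small Wiener norm, and decouple the covers with a character sum.
The proof differs from that of~\cite{SS} in three places.

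First, the lower bound in~\cite{SS} requires near-extremal sets of small Wiener norm, which are built separately in large and small characteristic.
In Section~\ref{sec:constructions} we dilate \emph{arbitrary} extremal sets at random, in the manner of Erd\H{o}s~\cite{Erd}, and compute an expectation.

Second, the covers in~\cite{SS} are unions of Bohr sets called wrappers.
They are built from the almost-periodicity theorem of Croot, \L aba, and Sisask~\cite{CLS}, and their size is bounded by Green's removal lemma~\cite{Green}.
In Section~\ref{sec:majorant} we use instead the function $1-\exp(-\abs{g}^2/\eps^2)$, where $g$ is a truncated Fourier series of the set.
Its Wiener norm is bounded by the exponential series, and its mean by one direct counting argument.
The closest earlier statement is that of Shao~\cite{Shao}, who covers dense sets by sets that are well approximated by functions of bounded Wiener norm, using a weak regularity lemma followed by the removal lemma.
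Our ingredients come from the standard proofs of removal lemmas.
The three-term decomposition is a bare form of arithmetic regularity~\cite{Green,GT}, obtained by sorting coefficients as in the spectral proof of Szemer\'edi's regularity lemma (see~\cite{Tao}), and the encoding of solutions by cycles is due to Kr\'al', Serra, and Vena~\cite{KSV}.

Third, our covers have bounded Wiener norm, so any cancellation in the character sum will do.
In place of the Weil bound we use the moment method of Mordell~\cite{Mor}, in a form that works in every characteristic.
See Wooley~\cite{Woo} for sharper counts of this kind over prime fields.

\section*{Methodology}

This note was written by a language model.
Theorems~\ref{thm:inverse} and~\ref{thm:main} belong to Soe and Souza, and the contribution here is the proof.
The references serve for attribution only: no result from them is assumed.

\section{Preliminaries}

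\subsection{Notation}

We write $\EE$ for the average over a finite set, so that $\EE f$ is the mean of a function $f$ over its domain.
Constants implied by $O(\cdot)$ may depend on the forms $L_i$ and the exponents $r_i$.
Any other dependence is shown by a subscript.
We set $R\coloneqq\max_i\abs{r_i}$.

\subsection{Fourier analysis and the Wiener norm}

A function $f\colon G\to\CC$ has the expansion $f=\sum_\chi\widehat f(\chi)\chi$ over the characters of $G$, where $\widehat f(\chi)\coloneqq\EE f\overline\chi$.
Parseval's identity reads $\norm{f}_2^2\coloneqq\EE\abs{f}^2=\sum_\chi\abs{\widehat f(\chi)}^2$.
We write $\norm{\widehat f}_\infty\coloneqq\max_\chi\abs{\widehat f(\chi)}$, and the \emph{Wiener norm} is $\norm{f}_\wiener\coloneqq\sum_\chi\abs{\widehat f(\chi)}$.
Products and conjugates of characters are characters, so the Wiener norm is submultiplicative and invariant under conjugation.
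The exponential series and the Fourier expansion of $f_2$ give, respectively,
\begin{equation}
\label{eq:wiener}
  \norm[\big]{\exp(-\abs{f}^2)}_\wiener\leq\exp\big(\norm{f}_\wiener^2\big)
  \qquad\text{and}\qquad
  \abs{\EE f_1f_2}\leq\norm{\widehat{f_1}}_\infty\norm{f_2}_\wiener.
\end{equation}
We use additive characters for functions on $\FF_q$ and multiplicative ones for functions on $\FF_q^\times$.

\subsection{Exponential sums}

In this subsection $r_1,\dots,r_t$ are distinct integers, all non-zero in $\FF_q$.
Fix a non-trivial additive character $\psi$, so that the additive characters are $x\mapsto\psi(bx)$ with $b\in\FF_q$.

\begin{lemma}
\label{lem:mordell}
For every multiplicative character $\chi$ and every non-zero $b\in\FF_q^t$, we have
\[
  S(b)\coloneqq\sum_{x\in\FF_q^\times}\chi(x)\,\psi(b_1x^{r_1}+\dots+b_tx^{r_t})=O\big(q^{1-1/(4R+2)}\big).
\]
\end{lemma}

\begin{proof}
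Let $n\coloneqq2R+1$.
We claim that for each $y\in\FF_q^t$, the system
\begin{equation}
\label{eq:system}
  x_1^{r_i}+\dots+x_n^{r_i}=y_i\qquad(1\leq i\leq t)
\end{equation}
has at most $n!\,q^{n-t}$ solutions with $x_1,\dots,x_n\in\FF_q^\times$.
Let $e_k$ and $e_{-k}$ be the $k$-th elementary symmetric functions of the $x_j$ and of the $x_j^{-1}$, respectively.
Since $e_{n-k}=e_ne_{-k}$, the $n$ values
\[
  e_1,\dots,e_R,\quad e_{-1},\dots,e_{-R},\quad e_n
\]
determine the polynomial $\prod_j(T-x_j)$, and hence the $x_j$ up to order.
By Newton's identities there are integer polynomials $Q_k$ such that, with the same sign throughout,
\[
  x_1^{\pm k}+\dots+x_n^{\pm k}=(-1)^{k-1}k\,e_{\pm k}+Q_k(e_{\pm1},\dots,e_{\pm(k-1)})\qquad(1\leq k\leq R).
\]
Choose the $n$ values in the order listed.
As $r_i\neq0$ in $\FF_q$, each of the $t$ values $e_{r_i}$ is forced by~\eqref{eq:system} and the earlier choices.
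This proves the claim.

It follows that $S(b)^n=\sum_yc(y)\psi(b\cdot y)$ for all $b\in\FF_q^t$, with coefficients $\abs{c(y)}\leq n!\,q^{n-t}$ that do not depend on $b$.
By Parseval's identity,
\[
  \sum_{b\in\FF_q^t}\abs{S(b)}^{2n}=q^t\sum_{y\in\FF_q^t}\abs{c(y)}^2\leq(n!)^2q^{2n}.
\]
The substitution $x\mapsto\lambda x$ shows that $\abs{S}$ is constant on $\set{(b_1\lambda^{r_1},\dots,b_t\lambda^{r_t}) : \lambda\in\FF_q^\times}$.
For $b\neq0$ this set has at least $(q-1)/R$ elements, so $\abs{S(b)}^{2n}\leq R(n!)^2q^{2n}/(q-1)$.
\end{proof}

\begin{proposition}
\label{prop:mixing}
For all $w_0\colon\FF_q^\times\to\CC$ and $w_1,\dots,w_t\colon\FF_q\to\CC$, we have
\[
  \EE_{x\in\FF_q^\times}\,w_0(x)w_1(x^{r_1})\cdots w_t(x^{r_t})
  =\prod_{i=0}^t\EE w_i+O\Big(q^{-1/(4R+2)}\prod_{i=0}^t\norm{w_i}_\wiener\Big).
\]
\end{proposition}

\begin{proof}
Expand every $w_i$ into characters.
The term in which all characters are trivial is the main term.
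The terms in which only the multiplicative character is non-trivial vanish, and Lemma~\ref{lem:mordell} applies to all the others.
\end{proof}

\section{Constructions}
\label{sec:constructions}

Both constructions work for every $q$.
They use only that an $L$-free subset of $\FF_q$ omits $0$ and stays $L$-free when multiplied by a non-zero scalar.

\begin{proposition}
\label{prop:lower}
In both cases of Theorem~\ref{thm:main}, there is $A\in\cF$ with $\abs{A}\geq Dq$.
\end{proposition}

\begin{proof}
For $1\leq i\leq t$, let $X_i$ be a largest $L_i$-free subset of $\FF_q$.
Let $X_0$ be $\FF_q^\times$ in case~(a), and a largest product-free subset of $\FF_q^\times$ in case~(b).
Choose $\lambda_1,\dots,\lambda_t\in\FF_q^\times$ independently and uniformly at random.
The set
\[
  A\coloneqq\set{x\in X_0 : \lambda_ix^{r_i}\in X_i\text{ for all }1\leq i\leq t}
\]
always belongs to $\cF$, and its expected size is $\abs{X_0}\prod_{i=1}^t\frac{\abs{X_i}}{q-1}=Dq\big(\frac{q}{q-1}\big)^{t-1}\geq Dq$.
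\end{proof}

\begin{proposition}
\label{prop:lower-inverse}
There is $A\in\cF_L^\times$ with $\abs{A}\geq d_L(\FF_q)^2q$.
\end{proposition}

\begin{proof}
Let $X$ be a largest $L$-free subset of $\FF_q$.
For each $\lambda\in\FF_q^\times$, the set $A_\lambda\coloneqq\set{x\in\FF_q^\times : \lambda x,\lambda/x\in X}$ belongs to $\cF_L^\times$.
The squares have $m\in\set{1,2}$ cosets $Q$ in $\FF_q^\times$.
The system $\lambda x=y$, $\lambda/x=z$ has $m$ solutions $(\lambda,x)$ if $y$ and $z$ lie in the same coset, and none otherwise.
By the Cauchy--Schwarz inequality, $\sum_\lambda\abs{A_\lambda}=m\sum_Q\abs{X\cap Q}^2\geq\abs{X}^2$, so some $A_\lambda$ has size at least $\abs{X}^2/q$.
\end{proof}

\section{Majorant theorem}
\label{sec:majorant}

Throughout this section, $s\geq3$ and $L(x)=a_1x_1+\dots+a_sx_s$ is non-degenerate in a finite commutative group $G$.
The following result takes the place of both the wrapper theorem and supersaturation.

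\begin{theorem}
\label{thm:majorant}
For every $0<\eps<1$ there are a constant $M=M(s,\eps)$ and a family $\cW$ of at most $M\abs{G}^M$ functions $w\colon G\to[0,1]$ such that:
\begin{enumerate}[label=(\roman*)]
\item every $w\in\cW$ satisfies $\norm{w}_\wiener\leq M$ and $\EE w\leq d_L(G)+2\eps$;
\item for every $L$-free $A\subseteq G$, some $w\in\cW$ satisfies $\sum_{x\in A}(1-w(x))\leq3\eps\abs{G}$.
\end{enumerate}
\end{theorem}

We first show that a good Fourier approximation to an $L$-free set is small outside a set of density about $d_L(G)$.

\begin{lemma}
\label{lem:level}
Let $0<\delta<1$ and $\eta\coloneqq\delta^{s+1}/(4s^2)$.
For every integer $k\geq1$ there is $\tau=\tau(s,\delta,k)>0$ with the following property.
Suppose that $A\subseteq G$ is $L$-free and that $\mathbf 1_A=g+h+u$, where $g$ is a linear combination of at most $k$ characters with coefficients of modulus at most $1$, $\norm{h}_2\leq\eta$ and $\norm{\widehat u}_\infty\leq\tau$.
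Then $\set{x\in G : \abs{g(x)}>\delta}$ has density at most $d_L(G)+\delta$.
\end{lemma}

\begin{proof}
Put $\gamma\coloneqq\delta^s/(4s)$, $m\coloneqq\lceil2\pi k/\gamma\rceil$ and $\tau\coloneqq\gamma m^{-sk}$.
Cut the unit circle into $m$ equal arcs.
By the pigeonhole principle, there is a set $B\subseteq G$ of density $\beta\geq m^{-sk}$ that is sent into a single arc by each of the maps $y\mapsto\chi(y/a_i)$, where $\chi$ occurs in $g$ and $1\leq i\leq s$.
The arcs have length at most $\gamma/k$, so
\begin{equation}
\label{eq:g}
  \abs[\big]{g\big(x+(y-z)/a_i\big)-g(x)}\leq\gamma\qquad(x\in G,\ y,z\in B,\ 1\leq i\leq s).
\end{equation}
The function
\[
  H(x)\coloneqq\sum_{i=1}^s\EE_{y,z\in B}\abs[\big]{h\big(x+(y-z)/a_i\big)}
\]
has mean $s\,\EE\abs{h}\leq s\eta=\delta\gamma$, so it exceeds $\gamma$ on a set of density at most $\delta$.
It is therefore enough to prove that
\[
  X\coloneqq\set{x\in G : \abs{g(x)}>\delta\text{ and }H(x)\leq\gamma}
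\]
is $L$-free.

Let $x\in X$ and $1\leq i\leq s$, and let $f_1,f_2\colon G\to[0,1]$ vanish outside $B$.
Up to order and phase, the function $v(y)\coloneqq u(x+y/a_i)$ has the same Fourier coefficients as $u$.
By Cauchy--Schwarz and Parseval,
\begin{equation}
\label{eq:u}
  \abs[\big]{\EE_{y,z\in B}f_1(y)f_2(z)v(y-z)}
  =\frac1{\beta^2}\abs[\Big]{\sum_\chi\widehat v(\chi)\widehat{f_1}(\overline\chi)\widehat{f_2}(\chi)}
  \leq\frac{\tau\norm{f_1}_2\norm{f_2}_2}{\beta^2}\leq\frac\tau\beta\leq\gamma.
\end{equation}
We deduce that
\begin{equation}
\label{eq:local}
  \EE_{y,z\in B}f_1(y)f_2(z)\mathbf 1_A\big(x+(y-z)/a_i\big)\geq\delta\,\EE_{y,z\in B}f_1(y)f_2(z)-3\gamma.
\end{equation}
Indeed, substitute $\mathbf 1_A=g+h+u$ and apply \eqref{eq:g}, the bound $H(x)\leq\gamma$ and~\eqref{eq:u} to the three terms.
This shows that the left side, a non-negative real number, is within $3\gamma$ of $g(x)\,\EE_{y,z\in B}f_1(y)f_2(z)$, and we have $\abs{g(x)}>\delta$.

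Now suppose that $L(x_1,\dots,x_s)=0$ with $x_1,\dots,x_s\in X$.
Choose $z_1,\dots,z_s\in B$ independently and uniformly at random, put $z_{s+1}\coloneqq z_1$, and let
\[
  x_i'\coloneqq x_i+(z_i-z_{i+1})/a_i.
\]
Let $P_j$ be the probability that $x_1',\dots,x_j'\in A$, so $P_0=1$.
The sum $L(x_1',\dots,x_s')$ telescopes to $0$, and hence $P_s=0$.
On the other hand, since $s\geq3$, no $x_i'$ with $i\neq j$ involves both $z_j$ and $z_{j+1}$.
Once the other $z_i$ are fixed, the indicator of the event $x_1',\dots,x_{j-1}'\in A$ thus has the form $f_1(z_j)f_2(z_{j+1})$.
Applying~\eqref{eq:local} and averaging over the other $z_i$, we get $P_j\geq\delta P_{j-1}-3\gamma$ for $1\leq j\leq s$.
Therefore $P_s\geq\delta^s-3s\gamma>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
Take $\eta$ and $\tau$ from Lemma~\ref{lem:level} with $\delta\coloneqq\eps^2$, and note that $\eta\leq\eps$.
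Define
\[
  \theta(k)\coloneqq\min\set[\big]{\tau(s,\delta,k),\ \eps\exp(-k^2/\eps^2)},
  \qquad k_0\coloneqq1,\qquad k_{i+1}\coloneqq k_i+\lceil\theta(k_i)^{-2}\rceil.
\]
The sequence $(k_i)$ depends only on $s$ and $\eps$.

Given an $L$-free set $A$, write its Fourier expansion as $\mathbf 1_A=\sum_jc_j\chi_j$ with $\abs{c_1}\geq\abs{c_2}\geq\cdots$, where all sums over $j$ are restricted to $1\leq j\leq\abs{G}$.
By Parseval, $\sum_j\abs{c_j}^2\leq1$.
Hence $\abs{c_j}\leq j^{-1/2}$, and one of the first $\lceil\eta^{-2}\rceil$ intervals $(k_i,k_{i+1}]$, say $(k,k']$, satisfies $\sum_{k<j\leq k'}\abs{c_j}^2\leq\eta^2$.
For $j\leq k$, obtain $\tilde c_j$ by rounding the real and imaginary parts of $c_j$ towards zero to multiples of $\theta(k)/2$.
Set
\[
  g\coloneqq\sum_{j\leq k}\tilde c_j\chi_j,\qquad
  h\coloneqq\sum_{k<j\leq k'}c_j\chi_j,\qquad
  u\coloneqq\mathbf 1_A-g-h.
\]
Then $\norm{h}_2\leq\eta$.
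Each non-zero Fourier coefficient of $u$ is either a rounding error or some $c_j$ with $j>k'\geq\theta(k)^{-2}$, so $\norm{\widehat u}_\infty\leq\theta(k)$.
Let
\[
  w\coloneqq1-\exp\big(-\abs{g}^2/\eps^2\big),
\]
and let $\cW$ be the family of functions so obtained as $A$ varies.

There are $O_{s,\eps}(1)$ possibilities for $k$ and the $\tilde c_j$, and at most $\abs{G}^k$ for the characters in $g$.
Moreover, \eqref{eq:wiener} gives $\norm{1-w}_\wiener\leq\exp(k^2/\eps^2)$.
As $k=O_{s,\eps}(1)$, we have $\abs{\cW}\leq M\abs{G}^M$ and $\norm{w}_\wiener\leq M$ for a suitable $M=M(s,\eps)$.
Wherever $\abs{g}\leq\eps^2$ we have $w\leq\abs{g}^2/\eps^2\leq\eps^2$, so Lemma~\ref{lem:level} yields $\EE w\leq d_L(G)+2\eps^2$.
This proves~(i).

For~(ii), the inequality $y\exp(-y^2)\leq1$ shows that $\abs{g}(1-w)\leq\eps$ everywhere.
By~\eqref{eq:wiener},
\[
  \EE\,\mathbf 1_A(1-w)\leq\EE\,\abs{g}(1-w)+\EE\abs{h}+\norm{\widehat u}_\infty\norm{1-w}_\wiener
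  \leq\eps+\eta+\theta(k)\exp(k^2/\eps^2)\leq3\eps.\qedhere
\]
\end{proof}

\section{Asymptotic independence}
\label{sec:independence}

Multiplying the majorants gives containers, from which all the upper bounds follow.

\begin{theorem}
\label{thm:container}
In both cases of Theorem~\ref{thm:main}, there is a family $\cC$ of $2^{o(q)}$ subsets of $\FF_q^\times$, each of size at most $(D+o(1))q$, such that every $A\in\cF$ is contained in a member of $\cC$.
\end{theorem}

\begin{proof}
Fix $\eps>0$ so small that $\rho\coloneqq3(1+tR)\eps<1$.
For $1\leq i\leq t$, let $\cW_i$ be given by Theorem~\ref{thm:majorant} for the form $L_i$ on $\FF_q$, with $\eps^2$ in place of $\eps$.
In case~(b), obtain $\cW_0$ in the same way from the form $x_1+x_2-x_3$ on the group $\FF_q^\times$.
In case~(a), let $\cW_0$ consist of the constant function $1$ on $\FF_q^\times$.
For each $(w_0,\dots,w_t)\in\cW_0\times\dots\times\cW_t$, define
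\[
  \Phi(x)\coloneqq w_0(x)w_1(x^{r_1})\cdots w_t(x^{r_t}),
  \qquad
  Z\coloneqq\set{x\in\FF_q^\times : \Phi(x)\geq1-\eps}.
\]
Let $\cC$ consist of all unions $Z\cup Y$, where $Z$ is of this form and $Y\subseteq\FF_q^\times$ has size at most $\rho q$.

There are $q^{O_\eps(1)}$ choices for $Z$ and at most $(e/\rho)^{\rho q}$ for $Y$, so
\begin{equation}
\label{eq:few}
  \log_2\abs{\cC}\leq\rho\log_2(e/\rho)\,q+O_\eps(\log q).
\end{equation}
Since $\mathbf 1_Z\leq\Phi+\eps$, Proposition~\ref{prop:mixing} and Theorem~\ref{thm:majorant}(i) give
\begin{equation}
\label{eq:small}
  \abs{Z\cup Y}/q\leq\EE\Phi+\eps+\rho\leq D+O(\eps)+O_\eps\big(q^{-1/(4R+2)}\big).
\end{equation}

Given $A\in\cF$, use Theorem~\ref{thm:majorant}(ii) to choose $w_i$ for the set $A^{r_i}$ and, in case~(b), $w_0$ for the set $A$.
Each map $x\mapsto x^{r_i}$ is at most $R$-to-one, and $1-\prod_i\alpha_i\leq\sum_i(1-\alpha_i)$ for $\alpha_i\in[0,1]$.
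Hence
\[
  \eps\abs{A\setminus Z}\leq\sum_{x\in A}(1-\Phi(x))
  \leq\sum_{x\in A}(1-w_0(x))+R\sum_{i=1}^t\sum_{y\in A^{r_i}}(1-w_i(y))
  \leq3(1+tR)\eps^2q.
\]
Thus $\abs{A\setminus Z}\leq\rho q$, and $A$ lies in a member of $\cC$.
The theorem follows from \eqref{eq:few} and~\eqref{eq:small} on letting $\eps\to0$ sufficiently slowly as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\cF$ is closed under taking subsets.
Proposition~\ref{prop:lower} and Theorem~\ref{thm:container} therefore give
\[
  Dq\leq\max_{A\in\cF}\abs{A}\leq\log_2\abs{\cF}\leq\log_2\abs{\cC}+\max_{C\in\cC}\abs{C}\leq(D+o(1))q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Consider case~(a) with $t=2$, $L_1=L_2=L$ and $(r_1,r_2)=(1,-1)$, so that $\cF_L^\times\subseteq\cF$ and $D=d_L(\FF_q)^2$.
The maximum size is given by Proposition~\ref{prop:lower-inverse} and Theorem~\ref{thm:container}.
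For the count, note that the self-inverse sets are the unions of orbits $\set{x,x^{-1}}$, and that at most two orbits are singletons.
The set in Proposition~\ref{prop:lower-inverse} contains at least $Dq/2$ orbits, while each $C\in\cC$ contains at most $\abs{C}/2+1$.
Hence
\[
  Dq/2\leq\log_2\abs{\cF_L^\times}\leq\log_2\abs{\cC}+\max_{C\in\cC}\abs{C}/2+1\leq(D/2+o(1))q.\qedhere
\]
\end{proof}

\begin{remark}
The constant $M$ in Theorem~\ref{thm:majorant} is of tower type, so our $o(1)$ terms decay very slowly.
No rate is stated for Theorems~\ref{thm:inverse} and~\ref{thm:main} in~\cite{SS} either, but \cite[Theorem~5.1]{SS} gives one in the special case of self-inverse sum-free sets, and we do not recover it.
\end{remark}

\begin{remark}
The auxiliary container statements \cite[Theorems 6.1 and 7.1]{SS} have $\log_2\abs{\cC}\leq q^{o(1)}$ where we have $o(q)$.
The calculation there drops a factor of $q$ when counting the exceptional sets, and restoring it gives $o(q)$, which is all that is used.
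The stronger bound cannot hold in general.
A random sample of $m=\lfloor q^{1/4}\rfloor$ elements of $\FF_q$ is sum-free with probability $1-o(1)$, but lies in a given set of density at most $2/3$ with probability at most $(2/3)^m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben}
K.~Benjamin, \emph{Sum-free sets which are closed under multiplicative inverses}, arXiv:2009.04322.

\bibitem{BHS}
P.-Y.~Bienvenu, F.~Hennecart, and I.~Shkredov, \emph{A note on the set $A(A+A)$}, Mosc. J. Comb. Number Theory \textbf{8} (2019), 179--188.

\bibitem{CS}
P.~Candela and O.~Sisask, \emph{On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime}, Acta Math. Hungar. \textbf{132} (2011), 223--243.

\bibitem{CLM}
S.~Chow, Z.~L.~Lim, and A.~Mudgal, \emph{Generalised Fermat equations in dense variables over finite fields and rings}, arXiv:2601.00135.

\bibitem{CLS}
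E.~Croot, I.~\L aba, and O.~Sisask, \emph{Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. \textbf{22} (2013), 351--365.

\bibitem{Erd}
P.~Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{Green}
B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GR}
B.~Green and I.~Z.~Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. \textbf{147} (2005), 157--188.

\bibitem{GT}
B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, associated counting lemma, and applications}, arXiv:1002.2028.

\bibitem{KSV}
D.~Kr\'al', O.~Serra, and L.~Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem{Mor}
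L.~J.~Mordell, \emph{On a sum analogous to a Gauss's sum}, Quart. J. Math. \textbf{3} (1932), 161--167.

\bibitem{Sem}
A.~Semchankau, \emph{A new bound for $A(A+A)$ for large sets}, arXiv:2011.11468.

\bibitem{SeSh}
A.~Semchankau and I.~Shkredov, \emph{Structure theory of set addition with two operations}, arXiv:2601.12457.

\bibitem{Shao}
X.~Shao, \emph{The sum-product phenomenon for dense subsets of finite fields}, arXiv:2604.17117.

\bibitem{SS}
A.~O.~Soe and V.~Souza, \emph{Asymptotic independence of solution-free constraints over finite fields}, arXiv:2611.40490.

\bibitem{Tao}
T.~Tao, \emph{The spectral proof of the Szemer\'edi regularity lemma}, blog post, What's New, 2012.

\bibitem{Woo}
T.~D.~Wooley, \emph{A note on simultaneous congruences, II: Mordell revised}, J. Aust. Math. Soc. \textbf{88} (2010), 261--275.

\end{thebibliography}

\end{document}
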